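\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A recurrence for moments of permutation statistics by cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker and Rhoades studied the probability that a random permutation of a given cycle type extends a fixed partial permutation of size $k$.
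They showed that, up to a falling factorial, it is an integer polynomial of weighted degree $k$ in the number of letters and the short cycle counts.
Their two proofs use character theory and M\"obius inversion on set partitions, respectively.
We derive the theorem, including the exact degree, from a single recurrence that removes the last vertex of a path.
As an application, we reprove polynomiality for the moments of regular statistics and correct the degree bound stated for their higher moments.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Many permutation statistics are weighted counts of small configurations.
Their moments on a conjugacy class are therefore controlled by the probability that one such configuration occurs.
Hamaker and Rhoades~\cite{HR} described how this probability varies with the class.
This paper gives a short inductive proof of their theorem.

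Write $\symm_n$ for the symmetric group on $[n]=\{1,\dots,n\}$.
A \emph{partial permutation} $(I,J)$ of \emph{size} $k$ consists of two lists $I=(i_1,\dots,i_k)$ and $J=(j_1,\dots,j_k)$ of positive integers, neither with a repeated entry.
Its indicator $1_{IJ}(\pi)$ equals $1$ if $\pi(i_t)=j_t$ for all $t$, and $0$ otherwise.
The edges $i_t\to j_t$ form disjoint cycles and paths.
Their lengths, counted in edges, give two partitions $\mu$ and $\nu$, and $(\mu,\nu)$ is the \emph{cycle--path type} of $(I,J)$.

Given $\lambda\vdash n$, let $\EE_\lambda$ denote the average over the class $K_\lambda\subseteq\symm_n$ of cycle type $\lambda$, and let $m_i(\lambda)$ be the multiplicity of $i$ in $\lambda$.
Put $(x)_a=x(x-1)\cdots(x-a+1)$.
Throughout, polynomials in $n,m_1,m_2,\dots$ are graded by
\[
\deg n=1,\qquad \deg m_i=i.
\]
The theorem on which~\cite{HR} is built is:

\begin{theorem}[{\cite[Thm.~1.1]{HR}}]
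\label{t:moment}
For each cycle--path type $(\mu,\nu)$ with $|\mu|+|\nu|=k$ there is a polynomial $f_{(\mu,\nu)}\in\ZZ[n,m_1,\dots,m_k]$ of degree exactly $k$ with the following property.
If $\lambda\vdash n$ and $(I,J)$ is a partial permutation of this type with entries in $[n]$, then
\begin{equation}
\label{eq:moment}
(n)_m\cdot\EE_\lambda[1_{IJ}]=f_{(\mu,\nu)}(n,m_1(\lambda),\dots,m_k(\lambda)),\qquad\text{where } m=|I\cup J|.
\end{equation}
\end{theorem}

The first proof~\cite{HR22} goes through a Murnaghan--Nakayama rule for paths and the theory of character polynomials; see also~\cite{HR2}.
The second~\cite[\S3]{HR}, which Hamaker and Rhoades credit to a referee, is the simplest earlier proof we know.
It interprets the left side of~\eqref{eq:moment} as a number of injections and counts a larger set of maps.
It then imposes the coincidences given by an arbitrary set partition, by repeatedly merging a cycle with a cycle, a cycle with a path, or a path with a path.
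M\"obius inversion finishes the argument.

We keep only the interpretation by injections.
Delete the last vertex of a path and ask where the permutation sends the vertex before it.
The answer is either an unused letter or the first vertex of some path.
This gives a recurrence (Lemma~\ref{l:recurrence}) in which the number of vertices drops and the number of edges does not grow, and Theorem~\ref{t:moment} follows by induction.
Non-injective maps, set partitions, the merging procedure and the M\"obius function are all unnecessary.
The signs in the recurrence also show that the terms of degree $k$ do not all cancel, a point that the argument in~\cite[\S3]{HR} does not discuss.

Theorem~\ref{t:moment} was designed for the following statistics.
Call $(U,V)$ \emph{packed} when $U\cup V=[m]$ for some $m\geq 1$.
We identify a set $L=\{\ell_1<\dots<\ell_m\}$ with the map $i\mapsto\ell_i$, which acts entrywise on lists and sets.
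For $C\subseteq[m-1]$, let $\binom{[n]}{m}_C$ consist of the $m$-element sets $L\subseteq[n]$ with $\ell_{c+1}=\ell_c+1$ for all $c\in C$.

\begin{definition}[{\cite[Def.~1.2]{HR}}]
\label{d:regular}
A packed $(U,V)$ on $[m]$, a set $C\subseteq[m-1]$ and a nonzero $f\in\CC[x_1,\dots,x_m]$ determine the \emph{constrained translate}, given on $\symm_n$ by
\[
T^f_{(U,V),C}=\sum_{L\in\binom{[n]}{m}_C}f(L)\cdot 1_{L(U)L(V)},\qquad f(L):=f(\ell_1,\dots,\ell_m).
\]
Its \emph{size} is $|U|$, its \emph{shift} is $|C|$ and its \emph{power} is $|U|+\deg f-|C|$.
The \emph{regular statistics} are the linear span of the constrained translates.
\end{definition}

\begin{theorem}
\label{t:regular-moment}
Suppose $\Psi$ is a linear combination of constrained translates, each of size at most $k$, shift at most $q$ and power at most $p$.
For every $d\geq1$ there is $f_{\Psi,d}\in\CC[n,m_1,\dots,m_{dk}]$ with
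\[
(n)_{dq}\,\EE_\lambda[\Psi^d]=f_{\Psi,d}(n,m_1(\lambda),\dots,m_{dk}(\lambda))
\]
for all $n$ and all $\lambda\vdash n$.
Its degree is at most $dp+dq+(d-1)q$.
If $C\subseteq U$ in each of the translates, its degree is at most $dp+dq$.
\end{theorem}

This is a corrected form of~\cite[Thm.~1.3]{HR}, which asserts integer coefficients and the bound $dp+dq$ in all cases.
Neither assertion holds in general, as we show in Section~\ref{ss:examples}.
Theorem~\ref{t:regular-moment} does give the bound $dp+dq$ for every first moment, and for all moments of weighted classical and vincular pattern counts.
Theorem~\ref{t:moment} needs no correction.

Polynomiality for moments of pattern counts goes back to Zeilberger~\cite{Zeilberger} for the uniform measure on $\symm_n$, and Dimitrov and Khare~\cite{DK} treated bivincular patterns in that setting.
On conjugacy classes, the result for classical patterns is due to Gaetz and Ryba~\cite{GR}.
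Gaetz and Pierson~\cite[App.~A]{GP} reproved and extended it by a counting argument.
Close in spirit to our proof is the work of Campion Loth, Levet, Liu, Stucky, Sundaram and Yin~\cite{CLLSSY}, who use elementary conjugation arguments to handle weighted inversions on every class and general constraints on classes without short cycles.
The interpretation by injections is taken from~\cite{HR} and also appears in~\cite[Lem.~28]{KLMS}.
Our recurrence is an analogue of the orthogonality relations of Weingarten calculus~\cite[\S2.2]{CM}; see Section~\ref{ss:orthogonality}.

\subsection*{Organization}
Section~\ref{sec:Background} turns the expectation in~\eqref{eq:moment} into a count, and Section~\ref{sec:Moments} proves Theorem~\ref{t:moment}.
Section~\ref{sec:Regular} contains the proof of Theorem~\ref{t:regular-moment}, followed by examples.
Section~\ref{sec:Conclusion} has two closing remarks.
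None of the proofs relies on a result from the literature.

\section{Background}
\label{sec:Background}

\subsection{Partial Permutations}
In set operations we treat the lists $I$ and $J$ as sets, and we allow $k=0$.
Reordering the edges $i_t\to j_t$ does not change $(I,J)$.
Its \emph{vertices} are the $m$ elements of $I\cup J$.
The paths begin at the elements of $I\setminus J$ and end at those of $J\setminus I$, so there are $m-k$ of them.

A \emph{copy} of $(I,J)$ in $\pi\in\symm_n$ is an injection $\phi:I\cup J\to[n]$ such that
\[
\pi(\phi(i_t))=\phi(j_t)\qquad\text{for all }t\in[k].
\]
Let $N_{IJ}(\pi)$ be the number of copies.
Renaming vertices does not affect this number, so the function $N_{IJ}$ depends only on the cycle--path type of $(I,J)$.

\subsection{Expectations as Counts}
Suppose $I\cup J\subseteq[n]$.
Fix $\pi\in K_\lambda$ and choose $w\in\symm_n$ uniformly.
Then $w^{-1}\pi w$ is uniform on $K_\lambda$, and $1_{IJ}(w^{-1}\pi w)=1$ exactly when the restriction of $w$ to $I\cup J$ is a copy of $(I,J)$ in $\pi$.
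That restriction is uniform among the $(n)_m$ injections, so
\begin{equation}
\label{eq:copies}
(n)_m\cdot\EE_\lambda[1_{IJ}]=N_{IJ}(\pi).
\end{equation}
When $n<m$, both $(n)_m$ and $N_{IJ}(\pi)$ are zero.

\section{A Recurrence for Partial Permutations}
\label{sec:Moments}

In this section we prove Theorem~\ref{t:moment}.
Let $(I,J)$ have size $k$, type $(\mu,\nu)$ and $m$ vertices.

\begin{lemma}
\label{l:recurrence}
Suppose $j_k\notin I$.
Let $(I',J')$ be $(I,J)$ without the edge $i_k\to j_k$, and put $J^u=(j_1,\dots,j_{k-1},u)$.
Then on every $\symm_n$,
\begin{equation}
\label{eq:recurrence}
N_{IJ}=c\cdot N_{I'J'}-\sum_{u\in I\setminus J}N_{IJ^u},
\qquad\text{where}\quad
c=\begin{cases}1& i_k\in J,\\ n-m+2& i_k\notin J.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\pi\in\symm_n$ and let $W=(I\cup J)\setminus\{j_k\}$.
Consider the injections $\phi:W\to[n]$ with $\pi(\phi(i_t))=\phi(j_t)$ for all $t<k$.
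If $i_k\in J$, these are the copies of $(I',J')$.
If $i_k\notin J$, each is a copy of $(I',J')$ together with one of the $n-(m-2)$ unused letters as the value of $\phi(i_k)$.
So there are $c\cdot N_{I'J'}(\pi)$ of them.

Now sort these injections by the letter $y=\pi(\phi(i_k))$.
Those with $y\notin\phi(W)$ correspond to the copies of $(I,J)$, by setting $\phi(j_k)=y$.
For the others, $y=\phi(u)$ for a unique $u\in W$.
We cannot have $u=j_t$ with $t<k$, since then $\pi(\phi(i_k))=\pi(\phi(i_t))$.
Hence $u\in I\setminus J$, and the injections with a given such $u$ are exactly the copies of $(I,J^u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:moment}]
Let $m_i$ stand for the number of $i$-cycles of $\pi\in\symm_n$.
By~\eqref{eq:copies}, it suffices to prove the following claim, which we do by induction on $m$.
\begin{quote}
For all $n$ and $\pi$, the number $N_{IJ}(\pi)$ is given by one polynomial in $\ZZ[n,m_1,\dots,m_k]$ of degree at most $k$.
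At $n=0$ and $m_1=\dots=m_k=1$, its homogeneous part of degree $k$ is nonzero with sign $(-1)^{m-k}$.
\end{quote}

If there are no paths, then $m=k$.
A copy sends the cycles of $(I,J)$ onto distinct cycles of $\pi$ of the same lengths, with $i$ possible rotations for each $i$-cycle.
Thus
\begin{equation}
\label{eq:cycles}
N_{IJ}=\prod_{i=1}^k i^{\,m_i(\mu)}\,(m_i)_{m_i(\mu)}.
\end{equation}
This has degree $|\mu|=k$ and top term $\prod_i(i\,m_i)^{m_i(\mu)}$, as the claim requires.

If there is a path, order the edges so that $j_k\notin I$ and apply~\eqref{eq:recurrence}.
All partial permutations on the right have fewer than $m$ vertices.
Since $(I',J')$ has size $k-1$, the first term is an integer polynomial of degree at most $k$ whose degree $k$ part vanishes at $n=0$.
The sum is nonempty, and each $(I,J^u)$ has size $k$ and $m-1$ vertices, so it satisfies the claim with sign $(-1)^{m-1-k}$.
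Subtracting the sum gives the claim for $(I,J)$.
\end{proof}

The polynomial $f_{(\mu,\nu)}$ is unique.
Indeed, any nonnegative integers $m_1,\dots,m_k$ and any $n>k+\sum_i i\,m_i$ come from a partition with one part larger than $k$, and only the zero polynomial vanishes at all such points.

\begin{example}
\label{ex:two-edges}
The recurrence gives, in turn,
\begin{align*}
f_{(\varnothing,(1))}&=n-m_1,\\
f_{(\varnothing,(2))}&=(n-m_1)-2m_2,\\
f_{((1),(1))}&=(n-1)m_1-m_1(m_1-1)=m_1(n-m_1).
\end{align*}
For the two edges $1\to2$ and $3\to4$, delete the vertex $4$.
Redirecting $3$ to itself creates a loop, and redirecting it to $1$ creates the path $3\to1\to2$.
Hence
\begin{align*}
f_{(\varnothing,(1,1))}&=(n-2)f_{(\varnothing,(1))}-f_{((1),(1))}-f_{(\varnothing,(2))}\\
&=(n-m_1)(n-m_1-3)+2m_2.
\end{align*}
\end{example}

In~\cite[Cor.~3.3]{HR}, the proof of Theorem~\ref{t:moment} is used again to restrict the monomials of top degree.
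The recurrence determines them completely.
Put $z_1=m_1-n$ and $z_i=i\,m_i$ for $i\geq2$.

\begin{corollary}
\label{c:top-degree}
Let $\nu=(\nu_1,\dots,\nu_r)$, and write $\nu(B)=\sum_{b\in B}\nu_b$.
The degree $k$ part of $f_{(\mu,\nu)}$ is
\[
F_{\mu,\nu}=(-1)^r\prod_i(i\,m_i)^{m_i(\mu)}\sum_{w\in\symm_r}\ \prod_{B\text{ a cycle of }w}z_{\nu(B)}.
\]
\end{corollary}

\begin{proof}
The formula is symmetric in the parts of $\nu$, and for $r=0$ it follows from~\eqref{eq:cycles}.
We induct on $r$.
Apply~\eqref{eq:recurrence} at the end of the $r$th path, and set $\ell=\nu_r$ and $\nu'=(\nu_1,\dots,\nu_{r-1})$.
In degree $k$, the first term contributes $nF_{\mu,\nu'}$ if $\ell=1$ and nothing otherwise.
One choice of $u$ closes the $r$th path into an $\ell$-cycle, and by induction it contributes $-\ell\,m_\ell F_{\mu,\nu'}$.
The other choices join it to the $j$th path for some $j<r$.
Therefore
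\[
F_{\mu,\nu}=-z_\ell F_{\mu,\nu'}-\sum_{j<r}F_{\mu,(\nu_1,\dots,\nu_j+\ell,\dots,\nu_{r-1})}.
\]
The stated formula obeys the same rule, because each element of $\symm_r$ arises once from an element of $\symm_{r-1}$ by fixing $r$ or by inserting $r$ after some $j<r$ in its cycle.
\end{proof}

With power sums in place of the $z_i$, the sum over $\symm_r$ is a path power sum in the sense of~\cite{HR22,HR2}.

\section{Regular Statistics}
\label{sec:Regular}

We now deduce Theorem~\ref{t:regular-moment} and then compare it with the statement in~\cite{HR}.
The plan is that of~\cite[\S4.1]{HR}: sum the weights, find the mean of one translate, and expand products of translates.
The substantive change is the bound on the power of a product.

\subsection{Proof of Theorem~\ref{t:regular-moment}}

\begin{lemma}
\label{l:weights}
Given $f\in\CC[x_1,\dots,x_m]$ and $C\subseteq[m-1]$ with $|C|=q$, there is $\overline f\in\CC[n]$ of degree at most $\deg f$ such that, for all $n\geq0$,
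\[
(n)_q\sum_{L\in\binom{[n]}{m}_C}f(L)=(n)_m\,\overline f(n).
\]
\end{lemma}

\begin{proof}
Both sides vanish for $n<m$, so let $n\geq m$.
Put $\ell_0=0$ and $\ell_{m+1}=n+1$, and encode $L$ by its gaps $g_i=\ell_{i+1}-\ell_i-1$ for $0\leq i\leq m$.
The gaps indexed by $C$ are zero.
The other $m-q+1$ gaps are arbitrary nonnegative integers with sum $n-m$.
Since $\ell_i=i+g_0+\dots+g_{i-1}$, the weight $f(L)$ is a linear combination, independent of $n$, of products $\prod_{i\notin C}\binom{g_i}{a_i}$ with $a:=\sum a_i\leq\deg f$.
The sum of such a product over all $L$ is
\[
[x^{n-m}]\,\frac{x^a}{(1-x)^{a+m-q+1}}=\binom{n-q}{m-q+a}=\frac{(n)_m}{(n)_q}\cdot\frac{(n-m)_a}{(m-q+a)!}.
\]
The last factor is a polynomial in $n$ of degree $a$.
\end{proof}

\begin{proposition}
\label{p:translate}
Let $T=T^f_{(U,V),C}$ have size $k$, shift $q$ and power $p$, and let $(U,V)$ have type $(\mu,\nu)$.
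For all $\lambda\vdash n$,
\[
(n)_q\,\EE_\lambda[T]=\overline f(n)\,f_{(\mu,\nu)}(n,m_1(\lambda),\dots,m_k(\lambda)).
\]
The polynomial on the right has degree at most $p+q$.
\end{proposition}

\begin{proof}
Let $U\cup V=[m]$.
For $n\geq m$, each indicator in $T$ has mean $f_{(\mu,\nu)}/(n)_m$ by Theorem~\ref{t:moment}, and Lemma~\ref{l:weights} gives the formula.
For $n<m$, the sum defining $T$ is empty and $f_{(\mu,\nu)}$ evaluates to $N_{UV}=0$.
The degree is at most $\deg f+k=p+q$.
\end{proof}

\begin{proposition}
\label{p:product}
For $j\in[d]$, let $T_j=T^{f_j}_{(U_j,V_j),C_j}$ have size at most $k$, shift at most $q$ and power at most $p$.
Then $T_1\cdots T_d$ is a finite sum of constrained translates of size at most $dk$, shift at most $dq$ and power at most $dp+(d-1)q$.
If $C_j\subseteq U_j$ for all $j$, their powers are at most $dp$.
\end{proposition}

\begin{proof}
The terms of the product are indexed by tuples $(L_1,\dots,L_d)$.
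Put $L=\bigcup_jL_j$ and $m=|L|$, and define $M_j\subseteq[m]$ by $L_j=L(M_j)$.
We group the terms by $(M_1,\dots,M_d)$, which lies in a finite set independent of $n$.

For $c\in C_j$, the condition $L_j(c+1)=L_j(c)+1$ is equivalent to the pair of conditions
\[
M_j(c+1)=M_j(c)+1\qquad\text{and}\qquad L(M_j(c)+1)=L(M_j(c))+1.
\]
Discard the tuples $(M_1,\dots,M_d)$ that violate a condition of the first kind.
For each remaining tuple, $L$ ranges over $\binom{[n]}{m}_C$, where $C=\bigcup_jM_j(C_j)$.

Next take the union of the edge sets of the $(M_j(U_j),M_j(V_j))$.
If two distinct edges share a head or share a tail, all terms of the group vanish.
Otherwise the union is a packed partial permutation $(U,V)$, and the group sums to $T^f_{(U,V),C}$ with $f(L)=\prod_jf_j(L(M_j))$.
We have
\[
|U|\leq\sum_j|U_j|,\qquad |C_1|\leq|C|\leq\sum_j|C_j|,\qquad\deg f=\sum_j\deg f_j.
\]
These give the bounds on size and shift, and show that the power is at most
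\[
\sum_j\bigl(|U_j|+\deg f_j\bigr)-|C_1|\leq dp+\sum_{j\geq2}|C_j|\leq dp+(d-1)q.
\]
If every $C_j\subseteq U_j$, then $|U|-|C|=|U\setminus C|\leq\sum_j|U_j\setminus C_j|=\sum_j(|U_j|-|C_j|)$, so the power is at most $dp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular-moment}]
Expand $\Psi^d$ into translates by Proposition~\ref{p:product}.
Let $T$ be one of them, with shift $q'\leq dq$ and power $p'$.
By Proposition~\ref{p:translate},
\[
(n)_{dq}\,\EE_\lambda[T]=(n-q')_{dq-q'}\cdot(n)_{q'}\,\EE_\lambda[T]
\]
is a polynomial in $n,m_1,\dots,m_{dk}$ of degree at most $dq+p'$.
Sum over $T$ and use the two bounds on $p'$.
\end{proof}

\begin{remark}
In~\cite[Def.~4.3]{HR}, the size, shift and power of $\Psi$ are minimized over its expansions into translates.
By the uniqueness argument in Section~\ref{sec:Moments}, the rational function $f_{\Psi,d}/(n)_{dq}$ is the same for every expansion.
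Its variables, its denominator and its degree may therefore each be bounded using whichever expansion is best.
\end{remark}

\subsection{Examples and Counterexamples}
\label{ss:examples}

An occurrence of a vincular pattern of length $k$ is a partial permutation $(I,J)$ in which $I$ is increasing, $J$ has a prescribed relative order, and $i_{a+1}=i_a+1$ for all $a$ in a prescribed set $A\subseteq[k-1]$.
Group the occurrences by their packed form $(U,V)$.
This writes any count of them with polynomial weights as a sum of translates with $C=\{u_a:a\in A\}\subseteq U$, so the bound $dp+dq$ holds.
This case includes descents, the major index and the vincular pattern counts studied by F\'eray and Kammoun~\cite{FK}.
With $A=\varnothing$ and weight $1$, the $d$th moment is a polynomial of degree at most $dk$, as in~\cite{GR,GP}.

The coefficients of $f_{\Psi,d}$ need not be integers, even for integer weights: the number of excedances has shift $0$ and mean $(n-m_1)/2$.
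The next example shows that the bound $dp+dq$ can fail for every $d\geq2$.

\begin{example}
\label{ex:counter}
Let
\[
\Psi=\sum_{i=1}^{n-3}i^2\cdot1_{(i,i+2)(i+1,i+3)}=T^{x_1^2}_{((1,3),(2,4)),\{1,2,3\}},
\]
a translate of power $2+2-3=1$.
On the class of $n$-cycles with $n\geq4$, Example~\ref{ex:two-edges} shows that each indicator has mean $n(n-3)/(n)_4=1/((n-1)(n-2))$.
All terms of $\Psi$ are nonnegative, so
\[
\EE_{(n)}[\Psi^d]\geq\frac{1}{(n-1)(n-2)}\sum_{i=1}^{n-3}i^{2d}\sim\frac{n^{2d-1}}{2d+1}.
\]
A degree bound of $dp+dq$ with $p\leq1$ would force $\EE_{(n)}[\Psi^d]=O(n^d)$, whatever the value of $q$.
This is false for $d\geq2$.
\end{example}

The step that fails in~\cite{HR} is the subadditivity of power in Proposition~4.4 there.
Overlapping terms can share more adjacency constraints than edges.
Since $\EE_{(n)}[\Psi]\sim n/3$, the variance in Example~\ref{ex:counter} has order at least $n^3$.
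Thus the variance limit in~\cite[Thm.~5.4]{HR}, which is normalized by $n^{2p-1}$, also needs an additional hypothesis.

\section{Final Remarks}
\label{sec:Conclusion}

\subsection{Orthogonality relations}
\label{ss:orthogonality}
When $I\cup J\subseteq[n]$, dividing~\eqref{eq:recurrence} by $(n)_{m-1}$ gives
\[
(n-m+1)\,\EE_\lambda[1_{IJ}]+\sum_{u\in I\setminus J}\EE_\lambda[1_{IJ^u}]=\EE_\lambda[1_{I'J'}].
\]
In this form the recurrence expresses the fact that row $i_k$ of a permutation matrix sums to $1$.
For a Haar unitary matrix, orthonormality of the rows yields a relation of the same shape for the Weingarten function.
Collins and Matsumoto~\cite[\S2.2]{CM} develop that relation, which they trace to Weingarten and Samuel.
The unitary relations form a linear system that has to be solved.
Here every term but the first has fewer vertices, so induction suffices.

\subsection{Degrees of higher moments}
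The general bound in Theorem~\ref{t:regular-moment} is attained for $d=2$.
Let $\Psi$ count the $i$ with $|\pi(i)-i|=1$, so that $k=q=1$ and $p=0$.
Then $\Psi^2$ is a sum of translates of power $0$, plus twice the number of $2$-cycles of the form $(i\ \,i{+}1)$.
The former contribute degree at most $2$ to $(n)_2\,\EE_\lambda[\Psi^2]$.
The latter contributes $4(n-1)m_2$, which has degree $3$.
We do not know the best bound for larger $d$.

\begin{problem}
For $d\geq3$, find the largest possible degree of $f_{\Psi,d}$ in terms of $k$, $p$ and $q$.
\end{problem}

\end{document}
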